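\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dt}{\Delta}
\newcommand{\dt}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[A short proof of the Yoneda lemma]{A short proof of the Yoneda lemma\\
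for complete Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kazhdan and Varshavsky that the
classifier of left fibrations is a complete Segal space and that presheaves
with values in it satisfy the Yoneda lemma. Both are deduced from one
extension lemma, applied to a product and to the cylinder of a single map.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Yoneda lemma for $\infty$-categories can be stated only after one has an
$\infty$-category of spaces. Working with Rezk's complete Segal spaces
\cite{Re}, Kazhdan and Varshavsky \cite{KV} take for it the simplicial space
$\fS$ which classifies left fibrations. They prove that $\fS$ is a complete
Segal space \cite[Thm 2.2.11]{KV} and that the Yoneda lemma holds for
$\fS$-valued presheaves on a Segal space \cite[Thm 2.3.9]{KV}.

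Most of the work goes into the study of $\fS$, and two methods are in use.
The first compares $\fS^{F[n]}$ with the classifier of chains of $n$ maps,
compatibly with the simplicial operators. In \cite{KV} this is done with
iterated cylinders and a theory of quasifibrations. Cavallo, Riehl and Sattler
\cite{CRS} do it, over any $\infty$-topos, with weighted limits. They point
out that their proof of the Segal condition needs the comparison for
$n\leq 2$ together with its coherences, and that this is as hard as the
general case. The second method, used by Cisinski \cite{Ci} for
quasi-categories and by Rasekh \cite{Ra2} for simplicial spaces, combines
minimal fibrations with the invariance theorem for the covariant model
structure (see \cite{Ra1}). There are also versions of the theorems in an
$\infty$-topos \cite{Ma}, where Lurie's straightening theorem \cite{Lu} is an
input, and in a modal type theory \cite{GWB1,GWB2}.

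The proof in this note uses none of these tools. It rests on the observation
that one never has to consider more than one arrow at a time. Let $A\to Y$ be
a left fibration, classified by a point $a$ of $P=\fS^Y$, and let $H$ be the
classifier of left fibrations over $Y$ equipped with a map from $A$. Then
$H\to P$ is a left fibration for formal reasons. One mapping cylinder shows
that the point $e=\Id_A$ of $H$ is initial, and this gives trivial fibrations
\[
a\bs P\longleftarrow e\bs H\longrightarrow H.
\]
Hence $a\bs P\to P$ is a left fibration for every $a$, which already implies
the Segal condition. When $A$ is representable, the same diagram gives the
Yoneda lemma. Fibrancy and completeness of $\fS$ are two cases of one further
lifting property. We obtain the theorems of \cite{KV} for the same $\fS$ and
for an arbitrary infinite bound on the size of fibers. The only results quoted
without proof are the standard ones listed in Section \ref{S:prelim}.

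The ingredients have precedents. The criterion for the Segal condition (Lemma
\ref{L:segal}) is due, in type-theoretic form, to Riehl and Shulman
\cite[Prop 8.13]{RS}. The extension lemma (Lemma \ref{L:ext}) is a variant of
Voevodsky's equivalence extension property \cite{KL,Sa}, and the pushout and
the maximal subspace in its proof come from \cite[\S3]{KV}. The idea of
deducing fibrancy of a universe from this property is from \cite{CCHM,Sa}. Our
cylinder is the first of the iterated cylinders of \cite{KV}, and $e\bs H$ is
close to the spaces of correspondences in \cite[Ch 5]{Ci}. Lemmas
\ref{L:left}, \ref{L:tw} and \ref{L:free} adapt arguments from
\cite[\S2]{KV}. What seems to be new is the deduction of the Segal condition,
together with the Yoneda lemma, from the initiality of $e$, and the common
proof of fibrancy and completeness.

Section \ref{S:prelim} fixes notation. In Section \ref{S:yoneda} we state two
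lifting properties of $\fS$ and derive the theorems from them. Section
\ref{S:ext} contains the extension lemma, and in Section \ref{S:proofs} we use
it to prove the two lifting properties.

\section{Preliminaries}\label{S:prelim}

\subsection{Simplicial spaces}

\begin{Emp}
{\bf Notation.} (a) A {\em space} is a simplicial set. A simplicial space $X$
has spaces $X_n$ and sets of bisimplices $X_{n,m}$, and $x\in X$ means
$x\in X_{0,0}$. The operator $X_n\to X_m$ induced by $i\mapsto k_i$ is written
$\dt_{k_0\ldots k_m}$. The sign $\sim$ denotes homotopy of maps to a Kan
complex.

(b) Spaces are regarded as constant simplicial spaces, and $F[n]$ is the
simplicial space for which $F[n]_k$ is the discrete set of monotone maps
$[k]\to[n]$. The representable objects are $\Box[n,m]=F[n]\times\Dt[m]$, with
boundaries $\p\Box[n,m]=(\p F[n]\times\Dt[m])\cup(F[n]\times\p\Dt[m])$.

(c) We write $X^K$ for the internal hom and put $\Map(K,X)=(X^K)_0$. For $K$
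and $E$ over $B$, the space of maps over $B$ is $\Map_B(K,E)$. The preimage of
$L\subset B$ in $E$ is $E|_L$. For $b\in B_{n,0}$, the fiber of $E_n\to B_n$
over $b$ is denoted by $E(b)$. Thus $E(b)=\Map_B(F[n],E)$.
\end{Emp}

\begin{Emp}\label{E:facts}
{\bf Standard facts} (see \cite[Ch I, IV]{GJ} and \cite[\S2]{Re}).

(a) Simplicial spaces carry the proper {\em Reedy} model structure. Its
cofibrations are the inclusions, and its weak equivalences are degreewise. A
map $E\to B$ is a fibration if each
$E_n\to B_n\times_{\Map(\p F[n],B)}\Map(\p F[n],E)$ is a Kan fibration; in
this case so is each $E_n\to B_n$.

(b) For an inclusion $L\subset K$ and a fibration $E\to B$, the map
$E^K\to E^L\times_{B^L}B^K$ is a fibration. It is trivial if one of the two
given maps is a weak equivalence. Hence the same holds for
$\Map_B(K,E)\to\Map_B(L,E)$, for every $K\to B$.

(c) Trivial fibrations are characterized by the right lifting property for the
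inclusions $\p\Box[n,m]\subset\Box[n,m]$. Fibrations are characterized by the
right lifting property for the trivial cofibrations
\[
(\p F[n]\times\Dt[m])\cup(F[n]\times\Lambda^i[m])\subset\Box[n,m],
\]
and also (by \cite[I, Prop 4.2]{GJ}) by that for the inclusions
\[
(\Box[n,m]\times\{o\})\cup(\p\Box[n,m]\times\Dt[1])\subset
\Box[n,m]\times\Dt[1],\qquad o=0,1.
\]

(d) Let $f$ be a map between Kan fibrations over a space $T$. If $f$ is a weak
equivalence, then it is so on the fiber over every vertex. Conversely, $f$ is
a weak equivalence if it is so on the fiber over some vertex of each component
of $T$. In particular, a Kan fibration with contractible fibers is trivial.
\end{Emp}

\subsection{Segal spaces}

\begin{Emp}
{\bf Notation.} Let $X$ be any simplicial space and $x,y\in X$. The fiber of
$(\dt_0,\dt_1):X_1\to X_0\times X_0$ over $(x,y)$ is $\map_X(x,y)$, and
$\id_x=\dt_{00}(x)$. The fiber over $x$ of the evaluation $X^{F[1]}\to X$ at
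$0$ is $x\bs X$. We map it to $X$ by evaluation at $1$, so that
$(x\bs X)(y)=\map_X(x,y)$.
\end{Emp}

\begin{Emp}\label{E:segal}
{\bf Definitions} (see \cite[\S\S4--6]{Re}). (a) A fibrant $X$ is a {\em Segal
space} if the Kan fibrations $X_n\to X_1\times_{X_0}\cdots\times_{X_0}X_1$ are
trivial. By 2-out-of-3, the Kan fibrations $X_{k+l}\to X_k\times_{X_0}X_l$ are
then trivial too. A map of Segal spaces is {\em fully faithful} if it induces
weak equivalences on all spaces $\map(x,y)$.

(b) A Segal space has a {\em homotopy category} $\Ho X$ with objects $x\in X$
and sets of morphisms $\pi_0\map_X(x,y)$. Its composition is determined by
$[\dt_{02}\sigma]=[\dt_{12}\sigma]\circ[\dt_{01}\sigma]$ for
$\sigma\in X_{2,0}$.

(c) Let $X_{heq}\subset X_1$ consist of the simplices all of whose vertices
are invertible in $\Ho X$. Then $X$ is {\em complete} if
$\dt_{00}:X_0\to X_{heq}$ is a weak equivalence.
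\end{Emp}

\section{The Yoneda lemma}\label{S:yoneda}

\subsection{Left fibrations}

\begin{Def}\label{D:left}
(a) A fibration $E\to B$ is a {\em left fibration} if the fibration
$E^{F[1]}\to E\times_B B^{F[1]}$, given by evaluation at $0$, is trivial.

(b) A map $C\to B$ is a {\em degreewise left fibration} if, for all $n$, the
map $C_n\to B_n$ is a Kan fibration and $\dt_0:C(b)\to C(\dt_0b)$ is a weak
equivalence for all $b\in B_{n,0}$.

(c) A {\em contraction} of $K$ to a point $e\in K$ is a map
$h:K\times F[1]\to K$ which is the identity on $K\times\{1\}$ and sends
$(K\times\{0\})\cup(\{e\}\times F[1])$ to $e$.
\end{Def}

\begin{Lem}\label{L:left}
For a fibration $p:E\to B$ the following are equivalent:

(a) $p$ is a left fibration;

(b) $\Map_B(K,E)\to\Map_B(\{e\},E)$ is a trivial fibration for every $K\to B$
such that $K$ has a contraction to $e$;

(c) $p$ is a degreewise left fibration.
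\end{Lem}

\begin{proof}
Call an inclusion $L\subset K$ {\em acyclic} if the Kan fibration
\[
\Map(K,E)\to\Map(L,E)\times_{\Map(L,B)}\Map(K,B)
\]
is trivial. Comparing fibers, we see that this holds if and only if
$\Map_B(K,E)\to\Map_B(L,E)$ is a weak equivalence for every $K\to B$. So
acyclic inclusions are closed under pushouts, retracts and compositions.
Moreover, if $M\subset L\subset K$ and both $M\subset L$ and $M\subset K$ are
acyclic, then $L\subset K$ is acyclic.

(a)$\Rightarrow$(b). Apply \ref{E:facts}(b) to $\{e\}\subset K$ and the
trivial fibration of \ref{D:left}(a). It shows that
$(K\times\{0\})\cup(\{e\}\times F[1])\subset K\times F[1]$ is acyclic. The
embedding of $K\times\{1\}$ and the contraction exhibit $\{e\}\subset K$ as a
retract of this inclusion.

(b)$\Rightarrow$(c). The map $(i,j)\mapsto ij$ is a contraction of $F[n]$ to
$0$.

(c)$\Rightarrow$(a). We must show that each
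$F[n]\times\{0\}\subset F[n]\times F[1]$ is acyclic. By assumption all
inclusions $\{0\}\subset F[k]$ are acyclic, hence so is every face
$F[n]\subset F[n+1]$ containing $0$. Now $F[n]\times F[1]$ is obtained from
$F[n]\times\{0\}$ by attaching, for $i=n,\ldots,0$ in turn, the simplex
$(0,0)<\cdots<(i,0)<(i,1)<\cdots<(n,1)$ along the face opposite to $(i,1)$.
This face contains the initial vertex.
\end{proof}

\begin{Emp}\label{E:rem}
{\bf Remarks.} (a) Left fibrations are closed under pullbacks, retracts and
the functors $(-)^K$, because fibrations and trivial fibrations are. By
\ref{E:facts}(c) and Lemma \ref{L:left}, a map to $B$ is a left fibration as
soon as its pullback along every $\Box[n,m]\to B$ is.

(b) Let $w:C\to C'$ be a map over $B$, where $C\to B$ and $C'\to B$ are Kan
fibrations in each degree. By \ref{E:facts}(d), $w$ is a weak equivalence if
and only if all maps $C(b)\to C'(b)$ are. This property is therefore preserved
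by pullback along any $B'\to B$, and it can be tested over the bisimplices of
$B$. When it holds, $C$ is a degreewise left fibration if and only if $C'$ is.

(c) If in (b) both $C$ and $C'$ are degreewise left fibrations, then it
suffices to test the maps $C(x)\to C'(x)$ for points $x\in B$.
\end{Emp}

\begin{Emp}\label{E:transport}
{\bf Transport.} Let $p:E\to B$ be a left fibration and $x,y\in B$. Let
$E(x,y)\subset E_1$ be the preimage of $\map_B(x,y)$. The map
$(\dt_0,p):E(x,y)\to E(x)\times\map_B(x,y)$ is a pullback of the trivial
fibration $E_1\to E_0\times_{B_0}B_1$. Composing a section of it with $\dt_1$,
we get the {\em transport}
\[
t:E(x)\times\map_B(x,y)\to E(y).
\]
Two lifts of the same map through a trivial fibration are homotopic. Hence $t$
is well defined up to homotopy, and
\begin{equation}\label{Eq:t}
\dt_1z\sim t(\dt_0z,pz)\quad\text{for every map of spaces }z:T\to E(x,y).
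\end{equation}
For a vertex $u$ of $\map_B(x,y)$ we put $u_!=t(-,u):E(x)\to E(y)$.
\end{Emp}

\begin{Lem}\label{L:inv}
If $B$ is a Segal space and $u$ is invertible in $\Ho B$, then $u_!$ is a weak
equivalence.
\end{Lem}

\begin{proof}
The homotopy class of $u_!$ depends only on $[u]$, so it suffices to check
functoriality. Taking $z=\dt_{00}:E(x)\to E(x,x)$ in \eqref{Eq:t} gives
$(\id_x)_!\sim\Id$. For $\sigma\in B_{2,0}$, taking $z=\dt_{ij}|_{E(\sigma)}$
gives $\dt_j\sim(\dt_{ij}\sigma)_!\dt_i$ on $E(\sigma)$. Therefore
\[
(\dt_{12}\sigma)_!(\dt_{01}\sigma)_!\dt_0\sim\dt_2\sim(\dt_{02}\sigma)_!\dt_0.
\]
We may cancel $\dt_0:E(\sigma)\to E(\dt_0\sigma)$, which is a weak equivalence
of Kan complexes.
\end{proof}

\begin{Lem}\label{L:segal}
Let $X$ be fibrant, and suppose that $x\bs X\to X$ is a left fibration for
every $x\in X$. Then $X$ is a Segal space.
\end{Lem}

\begin{proof}
The Segal maps are compositions of pullbacks of the Kan fibrations
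$X_{n+1}\to X_1\times_{X_0}X_n$. So it suffices to show that the fiber $\Phi$
of such a map over a vertex $(u,b)$ is contractible. Let $u$ go from $x$ to
$y=\dt_0b$.

By Lemma \ref{L:left}(b), the fiber $\Psi$ of $(x\bs X)(b)\to(x\bs X)(y)$ over
$u$ is contractible. It is the space of maps $F[n]\times F[1]\to X$ which
restrict to the constant map $x$ on $F[n]\times\{0\}$, to $b$ on
$F[n]\times\{1\}$, and to $u$ on $\{0\}\times F[1]$. Consider the monotone
maps
\[
[n+1]\overset{\lambda}{\longrightarrow}[n]\times[1]
\overset{\mu}{\longrightarrow}[n+1],
\]
where $\lambda(0)=(0,0)$, $\lambda(i+1)=(i,1)$ and $\mu(i,j)=(i+1)j$. They
induce maps $\mu^*:\Phi\to\Psi$ and $\lambda^*:\Psi\to\Phi$. As
$\mu\lambda=\Id$, the space $\Phi$ is a retract of $\Psi$.
\end{proof}

\subsection{The $\infty$-category of spaces}

\begin{Emp}\label{E:S}
{\bf Construction.} Fix an infinite set $\cU$. Call a map $E\to K$ {\em small}
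if the fibers of all maps $E_{n,m}\to K_{n,m}$ have cardinality at most
$|\cU|$.

(a) Passing to these fibers, one views a simplicial space over $K$ as a
presheaf of sets on the category of bisimplices $\Box[n,m]\to K$. A {\em
$\cU$-fibration} over $K$ is such a presheaf whose values are subsets of $\cU$
and whose total space is a left fibration over $K$. Pullback of
$\cU$-fibrations is precomposition, so it is strictly functorial.

(b) Every small left fibration over $K$ becomes a $\cU$-fibration after
renaming the elements of its fibers. Names already given over some
$L\subset K$ can be kept.

(c) Following \cite[2.2.3]{KV}, let $\fS_{n,m}$ be the set of $\cU$-fibrations
over $\Box[n,m]$. By \ref{E:rem}(a), maps $\al:K\to\fS$ are the same as
$\cU$-fibrations $E_\al\to K$. The identity of $\fS$ gives a left fibration
$\cE\to\fS$, and $E_\al=\al^*\cE$.
\end{Emp}

\begin{Emp}\label{E:H}
{\bf Notation.} Let $Y$ be any simplicial space and $P=\fS^Y$. For a map
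$Z\to Y$ put
\[
H_Z=P\times_{\fS^Z}\cE^Z.
\]
By \ref{E:rem}(a), $H_Z\to P$ is a left fibration. A map $K\to H_Z$ consists
of a $\cU$-fibration $E\to K\times Y$ and a map $K\times Z\to E$ over
$K\times Y$. In particular, $H_Z(\al)=\Map_Y(Z,E_\al)$ for $\al\in P$.
\end{Emp}

We need two lifting properties, whose proofs are postponed to Section
\ref{S:proofs}.

\begin{Prop}\label{P:initial}
Let $a\in P$ and $A=E_a$, and let $e\in H_A(a)$ be the point $\Id_A$. Then
$e\bs H_A\to H_A$ is a trivial fibration.
\end{Prop}

\begin{Prop}\label{P:prism}
Let $L\subset K$ be simplicial spaces. A map
$f:(K\times\{o\})\cup(L\times I)\to\fS$ extends to $K\times I$ in each of the
following cases:

(a) $I=\Dt[1]$ and $o\in\{0,1\}$;

(b) $I=F[1]$, $o=0$, and for every $l\in L$ the transport $u_!$ in $\cE$ along
the arrow $u=f|_{\{l\}\times F[1]}$ is a weak equivalence.
\end{Prop}

\begin{Cor}\label{C:under}
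In the notation of Proposition \ref{P:initial}, the projection
$e\bs H_A\to a\bs P$ is a trivial fibration over $P$, and $a\bs P\to P$ is a
left fibration.
\end{Cor}

\begin{proof}
The first map is the pullback to $\{e\}\subset H_A$ of the trivial fibration
$H_A^{F[1]}\to H_A\times_PP^{F[1]}$. In particular it has a section, so
$a\bs P$ is a retract of $e\bs H_A$ over $P$. By Proposition \ref{P:initial},
$e\bs H_A\to P$ is a fibration which is weakly equivalent over $P$ to $H_A$.
Hence it is a left fibration by \ref{E:rem}(b) and Lemma \ref{L:left}, and so
is its retract.
\end{proof}

\begin{Thm}\label{T:spaces}
For every simplicial space $Y$, the simplicial space $P=\fS^Y$ is a complete
Segal space. In particular, so is $\fS$.
\end{Thm}

\begin{proof}
By Proposition \ref{P:prism}(a) and \ref{E:facts}(c), $\fS$ is fibrant. Hence
$P$ is fibrant. By Corollary \ref{C:under} and Lemma \ref{L:segal}, $P$ is a
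Segal space. This applies in particular to $\fS$.

Since $\dt_0\dt_{00}=\Id$, completeness will follow if $\dt_0:P_{heq}\to P_0$
has the right lifting property for all $\p\Dt[m]\subset\Dt[m]$. For $m=0$ use
the section $\dt_{00}$. For $m>0$, a lifting problem gives a map
\[
f:(K\times\{0\})\cup(L\times F[1])\to\fS,\qquad
K=\Dt[m]\times Y,\quad L=\p\Dt[m]\times Y.
\]
Each arrow $f|_{\{l\}\times F[1]}$ is the image of a vertex of $P_{heq}$ under
an evaluation map $P\to\fS$, so it is invertible in $\Ho\fS$. By Lemma
\ref{L:inv} and Proposition \ref{P:prism}(b), $f$ extends to $K\times F[1]$.
This gives a lift $\Dt[m]\to P_1$. It lands in $P_{heq}$, because all vertices
of $\Dt[m]$ lie in $\p\Dt[m]$.
\end{proof}

\subsection{The Yoneda embedding}

In this subsection $X$ is a Segal space.

\begin{Emp}\label{E:tw}
{\bf Twisted arrows.} Regard $X$ as a functor $S\mapsto X_S$ on non-empty
finite totally ordered sets, and write $*$ for concatenation of such sets. Put
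$(X^{op})_S=X_{S^{op}}$ and $\cM(X)_S=X_{S^{op}*S}$. Restriction to the two
halves defines a map $\pi:\cM(X)\to X^{op}\times X$. We have $\cM(X)_0=X_1$
and $\cM(X)_1=X_3$, and the maps $\dt_0,\dt_1:\cM(X)_1\to\cM(X)_0$ are
$\dt_{12},\dt_{03}:X_3\to X_1$.
\end{Emp}

\begin{Lem}\label{L:tw}
The map $\pi$ is a left fibration.
\end{Lem}

\begin{proof}
Identify $[2n+1]$ with $[n]^{op}*[n]$. Let $Q\subset F[2n+1]$ be the union of
the two halves and of the faces $S^{op}*S$ with $S\subsetneq[n]$. The halves
are disjoint, the face $S^{op}*S$ meets them in $S^{op}$ and $S$, and the
faces for $S$ and $S'$ meet in the face for $S\cap S'$. Therefore the map of
\ref{E:facts}(a) for $\pi$ is the restriction $\Map(F[2n+1],X)\to\Map(Q,X)$,
which is a Kan fibration. Thus $\pi$ is a fibration.

The map $\cM(X)_n\to\cM(X)_0\times_{(X^{op}\times X)_0}(X^{op}\times X)_n$
induced by $\dt_0$ is $X_{2n+1}\to X_n\times_{X_0}X_1\times_{X_0}X_n$. It is a
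trivial fibration by \ref{E:segal}(a). Passing to fibers, we obtain condition
(c) of Lemma \ref{L:left}.
\end{proof}

\begin{Lem}\label{L:free}
Let $x\in X$ and $A=\cM(X)\times_X\{x\}$. For every left fibration
$E\to X^{op}$, evaluation at $\id_x\in A$ is a trivial fibration
$\Map_{X^{op}}(A,E)\to E(x)$.
\end{Lem}

\begin{proof}
Let $D_S\subset X_{S^{op}*\{\infty\}}$ be the fiber over $x$ of the last
vertex map. These spaces form a simplicial space $D$ over $X^{op}$. The maps
$S^{op}*S\to S^{op}*\{\infty\}$ collapsing the second half define a map
$D\to A$ over $X^{op}$, which sends $\id_x$ to $\id_x$. In degree $n$ it is a
section of the map $A_n\to D_n$ obtained by pullback from the trivial
fibration $X_{2n+1}\to X_{n+1}\times_{X_0}X_n$. Thus $D\to A$ is a trivial
cofibration.

By \ref{E:facts}(b) and Lemma \ref{L:left}(b), it remains to find a
contraction of $D$ to $\id_x$. For a monotone $\tau:S\to[1]$, let $c_\tau$ be
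the self-map of $S^{op}*\{\infty\}$ which sends $\tau^{-1}(0)$ to $\infty$ and
fixes the other elements. It is monotone, since $\tau^{-1}(0)$ is a final
segment of $S^{op}$, and it is natural in $(S,\tau)$. It is the identity for
$\tau=1$ and is constant for $\tau=0$. Hence
$h(\sigma,\tau)=c_\tau^*\sigma$ is the required contraction.
\end{proof}

\begin{Emp}\label{E:yoneda}
{\bf Construction.} Assume that $\pi$ is small, and regard it as a
$\cU$-fibration. The assumption holds in the setting of \cite{KV}, where all
$X_{n,m}$ are subsets of $\cU$.

(a) Put $\fP(X)=\fS^{X^{op}}$, which is a complete Segal space by Theorem
\ref{T:spaces}. The map $X^{op}\times X\to\fS$ classifying $\pi$ is adjoint to
the {\em Yoneda embedding} $j:X\to\fP(X)$.

(b) For $x\in X$, let $V\to\fP(X)$ be the left fibration $H_{\{x\}}$ of
\ref{E:H}, that is, the pullback of $\cE$ along evaluation at $x$. Its fiber
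$V(\al)=E_\al(x)=(E_{\al(x)})_0$ is the value of the presheaf $\al$ at $x$. By
the definition of $j$, we have $j^*V=\{x\}\times_{X^{op}}\cM(X)$. Thus
$V(j(y))=\map_X(x,y)$, and in particular $\id_x\in V(j(x))$.
\end{Emp}

\begin{Thm}\label{T:yoneda}
(a) For all $x\in X$ and $\al\in\fP(X)$, the transport in $V$
\[
t(\id_x,-):\map_{\fP(X)}(j(x),\al)\to(E_{\al(x)})_0,
\]
which is canonical up to homotopy, is a weak equivalence. It is natural in
$\al$: up to homotopy, it is induced on fibers by a weak equivalence
$\phi:j(x)\bs\fP(X)\to V$ of left fibrations over $\fP(X)$ such that
$\phi(\id_{j(x)})=\id_x$.

(b) The map $j:X\to\fP(X)$ is fully faithful.
\end{Thm}

\begin{proof}
(a) Put $P=\fP(X)$ and $a=j(x)$. Then $A=E_a$ is the simplicial space of Lemma
\ref{L:free}. Evaluation at $\id_x\in A$ is a map $\ev:H_A\to V$ over $P$ with
$\ev(e)=\id_x$. It is a weak equivalence by Lemma \ref{L:free} and
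\ref{E:rem}(c). By Corollary \ref{C:under}, the projection
$e\bs H_A\to a\bs P$ has a section $s$ with $s(\id_a)=\id_e$, and $s$ is a
weak equivalence. By Proposition \ref{P:initial}, the composition
\[
\phi:a\bs P\overset{s}{\longrightarrow}e\bs H_A\longrightarrow H_A
\overset{\ev}{\longrightarrow}V
\]
is a weak equivalence over $P$. Hence so is each map of fibers
$\phi_\al:\map_P(a,\al)\to V(\al)$.

The maps $s$ and $\ev$ also give a map
$z:\map_P(a,\al)\to H_A(a,\al)\to V(a,\al)$. It lies over the identity of
$\map_P(a,\al)$ and satisfies $\dt_0z=\id_x$ and $\dt_1z=\phi_\al$. Therefore
$\phi_\al\sim t(\id_x,-)$ by \eqref{Eq:t}.

(b) Let $x,y\in X$. The operator $\dt_{0001}:X_1\to X_3=\cM(X)_1$ defines a
map
\[
z:\map_X(x,y)\to(j^*V)(x,y)\to V(j(x),j(y)).
\]
It lies over $j:\map_X(x,y)\to\map_P(j(x),j(y))$. By \ref{E:tw}, $\dt_0z$ is
the constant map $\id_x$ and $\dt_1z$ is the identity of $\map_X(x,y)$. So
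\eqref{Eq:t} gives $t(\id_x,-)\circ j\sim\Id$, and the assertion follows from
(a) by 2-out-of-3.
\end{proof}

\section{Extension of left fibrations}\label{S:ext}

\subsection{The extension lemma}

Of Section \ref{S:yoneda}, the next lemma uses only
\ref{D:left}--\ref{E:rem} and \ref{E:S}.

\begin{Lem}\label{L:ext}
Let $C\to B$ be a small degreewise left fibration and $N\subset B$. Let
$E\to N$ be a $\cU$-fibration and $w:C|_N\to E$ a weak equivalence over $N$.
Then there are a $\cU$-fibration $\ov E\to B$ with $\ov E|_N=E$ and a weak
equivalence $C\to\ov E$ over $B$ extending $w$.
\end{Lem}

\begin{proof}
{\em Step 1: reduction to a bisimplex.} Let $R_{n,m}$ be the set of triples
consisting of a map $b:\Box[n,m]\to B$, a $\cU$-fibration $E'\to\Box[n,m]$ and
a weak equivalence $b^*C\to E'$ over $\Box[n,m]$. By \ref{E:rem}(a) and (b),
these sets form a simplicial space $R$ over $B$, whose sections over any
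$N\subset B$ are exactly the pairs $(E,w)$ as in the statement. So it suffices
to show that $R\to B$ is a trivial fibration. By \ref{E:facts}(c), this
reduces the lemma to the case $B=\Box[n,m]$. In this case $C$ and $E$ have at
most $|\cU|$ bisimplices.

{\em Step 2: extension up to equivalence.} Factor $C\sqcup_{C|_N}E\to B$ as a
trivial cofibration followed by a fibration $G\to B$, using the small object
argument for the horn inclusions of \ref{E:facts}(c). These form a countable
set of maps between finite simplicial spaces. So each of the countably many
stages adds at most $|\cU|$ bisimplices, and $G\to B$ is small.

By left properness, $C\to G$ is a weak equivalence. By \ref{E:rem}(b) and
Lemma \ref{L:left}, $G\to B$ is a left fibration and $C|_N\to G|_N$ is a weak
equivalence. By 2-out-of-3, the inclusion $E\subset G|_N$ is a trivial
cofibration. Since $E\to N$ is a fibration, this inclusion has a retraction
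over $N$.

{\em Step 3: strict extension.} Let $\ov E$ be the union of all simplicial
subspaces $Z\subset G$ such that $Z|_N\subset E$. Then $\ov E|_N=E$, and the
map $C\to G$ lands in $\ov E$. Put $W=\ov E\cup G|_N=\ov E\sqcup_EG|_N$. By
Step 2, the inclusion $\ov E\subset W$ is a trivial cofibration, and it has a
retraction $r:W\to\ov E$ over $B$. Consider the restriction maps
\[
\Map_B(G,G)\longrightarrow\Map_B(W,G)\longrightarrow\Map_B(\ov E,G).
\]
The second one is a trivial fibration, and it takes the same value on $r$ and
on the inclusion $W\subset G$. So these two vertices are joined by an edge.
The first one is a Kan fibration, and the inclusion lifts to $\Id_G$. Hence
$r$ extends to a map $\rho:G\to G$ over $B$.

Since $\rho(G|_N)\subset E$, the image of $\rho$ lies in $\ov E$. Thus $\rho$
is a retraction of $G$ onto $\ov E$. It follows that $\ov E\to B$ is a retract
of the small left fibration $G\to B$, and that $C\to\ov E$ is a retract of the
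weak equivalence $C\to G$. We conclude by \ref{E:S}(b).
\end{proof}

\section{Complements}\label{S:proofs}

\subsection{Proofs of the lifting properties}

In both proofs we write down $C$ and $w$ and apply Lemma \ref{L:ext}.

\begin{Emp}
{\bf Proof of Proposition \ref{P:initial}.} Let $L\subset K$, and put
$M=(K\times\p F[1])\cup(L\times F[1])$. A lifting problem for $L\subset K$ and
$e\bs H_A\to H_A$ is a map $M\to H_A$ which sends $K\times\{0\}$ to $e$. We
have to extend it to $K\times F[1]$.

By \ref{E:H}, we are given a $\cU$-fibration $E\to M\times Y$ and a map
$g:M\times A\to E$ over $M\times Y$. For $i=0,1$, let $g^i:K\times A\to E^i$
be the part of $g$ over $K\times\{i\}\times Y$. Then $E^0=K\times A$ and
$g^0=\Id$. Form the cylinder of $g^1$,
\[
C=(K\times F[1]\times A)\sqcup_{K\times\{1\}\times A}E^1
\longrightarrow B=K\times F[1]\times Y.
\]
The space $B_n$ is a disjoint union of copies of $(K\times Y)_n$, indexed by
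the monotone maps $\tau:[n]\to[1]$. The part of $C_n$ over the copy $\tau$ is
$E^{\tau(0)}_n$, and $\dt_0:C_n\to C_0$ restricts on it to
$\dt_0:E^{\tau(0)}_n\to E^{\tau(0)}_0$. Since $E^0$ and $E^1$ are small left
fibrations, $C\to B$ is a small degreewise left fibration.

Put $N=M\times Y$. The map $g$ and the inclusion $E^1\subset E$ define a map
\[
w:C|_N=(M\times A)\sqcup_{K\times\{1\}\times A}E^1\longrightarrow E.
\]
It is an isomorphism over $K\times\p F[1]\times Y$, which contains all points
of $N$. So $w$ is a weak equivalence by \ref{E:rem}(c). Lemma \ref{L:ext}
extends $E$ to a $\cU$-fibration $\ov E\to B$, and $w$ to a map $C\to\ov E$.
The composition $K\times F[1]\times A\to C\to\ov E$ extends $g$, so we have
obtained the required map $K\times F[1]\to H_A$.\qed
\end{Emp}

\begin{Emp}
{\bf Proof of Proposition \ref{P:prism}.} Put $B=K\times I$ and
$N=(K\times\{o\})\cup(L\times I)$. Let $E\to N$ be the $\cU$-fibration
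classified by $f$, and let $A\to K$ be its part over $K\times\{o\}$. Then
$C=A\times I\to B$ is a small left fibration.

The inclusion $A|_L\times\{o\}\subset A|_L\times I$ has the left lifting
property for $E\to N$. In case (a) it is a trivial cofibration, and in case
(b) this follows from Definition \ref{D:left}(a) by adjunction. Hence the
identity of $A$ extends to a map
\[
w:C|_N=(A\times\{o\})\cup(A|_L\times I)\longrightarrow E
\]
over $N$. By Lemma \ref{L:ext} and \ref{E:rem}(c), it remains to show that $w$
induces a weak equivalence on the fiber over every point of $N$. This is clear
over $K\times\{o\}$. The other points have the form $(l,1-o)$ with $l\in L$.

In case (a), the points $(l,1-o)$ and $(l,o)$ lie in the same component of
$N_0$, and \ref{E:facts}(d) applies.

In case (b), let $\iota\in F[1]_1$ be the non-degenerate arrow. The map
$z=w(\dt_{00}(-),\iota):A(l)\to E_1\to\cE_1$ lies over
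$u=f|_{\{l\}\times F[1]}$ and satisfies $\dt_0z=\Id$. The map of fibers in
question is $\dt_1z$. By \eqref{Eq:t} it is homotopic to $u_!$, which is a
weak equivalence by assumption.\qed
\end{Emp}

\end{document}
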